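\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Robust fault-tolerant facility location by greedy rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{robust fault-tolerant facility location} problem asks for a set of
facilities minimizing the opening cost plus the shipping cost after the worst
failure of at most $\alpha$ facilities. Chechik and Peleg proved that it can be
approximated within $6.5$ for $\alpha=1$, and within $1.5+7.5\alpha$ for every
fixed $\alpha>1$. We give one short proof of both bounds. A deterministic greedy
rule rounds the natural linear program, and its analysis consists of Markov's
inequality and a counting argument. The resulting ratio is $\alpha+4$, which was
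previously obtained through randomized dependent rounding. A separate section
proves their hardness result for trees.
\end{abstract}

\section*{Introduction}

\subsection*{The problem and the result}

In \emph{uncapacitated facility location (UFL)}, we pay to open facilities at
some nodes of a graph, and then pay to ship the demand of every node from the
nearest facility. Chechik and Peleg \cite{CP} introduced the robust
fault-tolerant version, $\alpha$\_RFTFL, in which an adversary sees the open
facilities and closes up to $\alpha$ of them before anything is shipped. Their
main result is a polynomial time approximation with ratio $6.5$ for one failure
and $1.5+7.5\alpha$ for any constant number $\alpha>1$ of failures.

We prove this result, with ratio $\alpha+4$, by the following algorithm. Solve
the linear relaxation, which gives each client a fractional distance under each
set of failures. Go over these distances in increasing order. Whenever the
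current solution is worse than the fractional one by a factor of more than
$\alpha+4$, open the cheapest nearby facility that survives those failures. The
shipping cost is then bounded by construction. The opening cost is bounded
because no node is nearby in more than $\alpha+1$ of the opening steps. The only
outside result needed is that linear programs can be solved in polynomial time.

\subsection*{Related Work}

The proof in \cite{CP} starts from Byrka's $1.5$-approximation for UFL, moves the
demands to the chosen facilities, and adds backups by solving two auxiliary
problems. It uses different backup algorithms for $\alpha=1$ and $\alpha>1$. The
journal version \cite{CPj} has ratios $6.464$ and $1.488+7.464\alpha$. Li, Xu, Du
and Xiu \cite{LXDX} obtained $5.236$ for one failure.

The closest work is that of Byrka, Ghodsi and Srinivasan \cite{BGS} and of Cai,
Yang and Tang \cite{CYT}. The former introduced the linear program used here,
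rounded it with ratio $\alpha+5+4/\alpha$, and showed that its integrality gap is
at least $\alpha+1$. The latter sharpened the analysis to $\alpha+4$. That proof
scales the fractional solution, splits facilities, and distinguishes two cases,
according to whether a client is near a facility that scaling has fully opened.
In the second case it obtains $\alpha+1$ nearby facilities by invoking the
rounding scheme of Byrka, Srinivasan and Swamy \cite{BSS}, which is built on
laminar clustering and randomized dependent rounding.

We take the linear program from \cite{BGS} and the filtering radius from
\cite{CYT}, and the ratio $\alpha+4$ is not new. Our contribution is the rounding
rule and its analysis (Lemma~\ref{lem:overlap}). They dispense with the scaling,
the splitting, the case distinction, the clusters and the randomness, and they
use nothing from \cite{BSS}.

Filtering is due to Lin and Vitter \cite{LV}. Opening the cheapest facility of a
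filtered ball and reaching it in three hops is due to Shmoys, Tardos and Aardal
\cite{STA}; for $\alpha=0$ our algorithm is essentially their $4$-approximation
for UFL. The idea of adding an element only when some failure set shows it to be
needed is borrowed from the greedy construction of fault-tolerant spanners
\cite{CZ,BDPV}.

\section{Preliminaries}

Fix an integer $\alpha\ge1$. An instance consists of a connected graph on a set
$V$ of $n>\alpha$ nodes with positive edge lengths, together with a demand
$\omega(v)\ge0$ and an opening cost $f(v)\ge0$ for each node $v$. All data are
rational. Let $d$ be the shortest path metric, and for $X\subseteq V$ let
$d(u,X)=\min_{v\in X}d(u,v)$, with $d(u,\emptyset)=\infty$.

A \emph{failure set} is a set $F\subseteq V$ with $|F|\le\alpha$. A
\emph{solution} of $\alpha$\_RFTFL is a set $R\subseteq V$ that is not contained
in any failure set. Its cost is $C(R)=C_{facil}(R)+\max_F C_{ship}(R\setminus F)$,
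where $F$ ranges over the failure sets and
\[
C_{facil}(R)=\sum_{r\in R}f(r),\qquad
C_{ship}(X)=\sum_{u\in V}\omega(u)\,d(u,X).
\]
Let $C^*$ be the minimum cost of a solution. The case $\alpha=1$ is called RFTFL.

\section{An approximation algorithm for $\alpha$\_RFTFL}
\label{sec:approx}

\subsection{The fractional problem}

A \emph{request} is a pair $p=(u,F)$ of a node and a failure set. The linear
program of \cite{BGS} has a variable $y_v$ for opening $v$, a variable $x_{p,v}$
for serving the request $p=(u,F)$ from $v\notin F$, and a variable $L$ for the
worst shipping cost. Writing $D_p=\sum_{v\notin F}d(u,v)\,x_{p,v}$, it reads
\begin{align*}
\text{minimize}\quad & \textstyle\sum_{v} f(v)\,y_v+L\\
\text{subject to}\quad
& \textstyle\sum_{v\notin F}x_{p,v}=1 && \text{for every request } p=(u,F),\\
& 0\le x_{p,v}\le y_v && \text{for every request $p=(u,F)$ and } v\notin F,\\
& \textstyle\sum_{u}\omega(u)\,D_{(u,F)}\le L && \text{for every failure set } F.
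\end{align*}
It has $O(n^{\alpha+2})$ variables and constraints, so it can be solved in
polynomial time. Fix an optimal point $(x,y,L)$. Any solution $R$ gives a
feasible point of value $C(R)$: let $y$ be the indicator of $R$, and serve
$(u,F)$ from the node of $R\setminus F$ nearest to $u$. Hence
\begin{equation}\label{eq:lp}
\sum_v f(v)\,y_v+L\le C^*.
\end{equation}
Put $\gamma=\alpha+4$, and define the \emph{ball} of a request $p=(u,F)$ by
\[
S_p=\{v\in V\setminus F \mid d(u,v)\le\gamma D_p/3\}.
\]

\begin{lemma}\label{lem:ball}
Every ball $S_p$ is nonempty, and a cheapest node $r_p$ in it satisfies
\[
f(r_p)\le\frac{\gamma}{\alpha+1}\sum_{v\in S_p}f(v)\,y_v .
\]
\end{lemma}

\begin{proof}
For $p=(u,F)$, the values $x_{p,v}$ form a probability distribution on
$V\setminus F$ whose mean distance from $u$ is $D_p$. By Markov's inequality, the
nodes outside $S_p$ have total probability at most $3/\gamma$ (and $0$ if
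$D_p=0$). Thus $\sum_{v\in S_p}y_v\ge1-3/\gamma=(\alpha+1)/\gamma$. The claim
follows since $f(v)\ge f(r_p)$ for all $v\in S_p$.
\end{proof}

\subsection{The $(\alpha+4)$-approximation algorithm}

\begin{center}
\fbox{\parbox{0.88\textwidth}{
\textbf{Algorithm $A_{greedy}$}
\begin{enumerate}
\item Solve the linear program, and set $R\gets\emptyset$.
\item For each request $p=(u,F)$, in nondecreasing order of $D_p$:\\[2pt]
\hspace*{1.5em}if $d(u,R\setminus F)>\gamma D_p$, then add $r_p$ to $R$.
\item Return $R$.
\end{enumerate}}}
\end{center}

Call a request \emph{active} if the condition in step 2 holds when the request is
examined. An active request $p=(u,F)$ always opens a new facility, because
$r_p\notin F$ and $d(u,r_p)\le\gamma D_p$. So distinct active requests have
distinct nodes $r_p$.

\begin{lemma}\label{lem:overlap}
Every node lies in the balls of at most $\alpha+1$ active requests.
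\end{lemma}

\begin{proof}
Let $p=(u,F)$ be the last active request whose ball contains the node $v$, and
let $q=(u',F')$ be an earlier one. Then $D_q\le D_p$, so
\[
d(u,r_q)\le d(u,v)+d(v,u')+d(u',r_q)\le\frac{\gamma}{3}(D_p+2D_q)\le\gamma D_p .
\]
The facility $r_q$ was already open when $p$ was examined, and yet $p$ was
active. Therefore $r_q\in F$. As the nodes $r_q$ are distinct and $|F|\le\alpha$,
there are at most $\alpha$ such requests $q$.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $\alpha\ge1$, Algorithm $A_{greedy}$ runs in polynomial time and
returns a solution of $\alpha$\_RFTFL of cost at most $(\alpha+4)\,C^*$. In
particular, its ratio is at most $5<6.5$ for one failure, and less than
$1.5+7.5\alpha$ for $\alpha>1$ failures.
\end{theorem}

\begin{proof}
There are $O(n^{\alpha+1})$ requests, so the running time is polynomial. Once a
request $p=(u,F)$ has been processed we have $d(u,R\setminus F)\le\gamma D_p$,
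and this remains true as $R$ grows. Hence the output $R$ is a solution, and for
every failure set $F$,
\[
C_{ship}(R\setminus F)\le\gamma\sum_u\omega(u)\,D_{(u,F)}\le\gamma L .
\]
By Lemmas~\ref{lem:ball} and~\ref{lem:overlap},
\[
C_{facil}(R)=\sum_{p\text{ active}}f(r_p)
\le\frac{\gamma}{\alpha+1}\sum_{p\text{ active}}\ \sum_{v\in S_p}f(v)\,y_v
\le\gamma\sum_v f(v)\,y_v .
\]
Adding the two bounds and using \eqref{eq:lp} gives $C(R)\le\gamma\,C^*$.
\end{proof}

\section{Hardness of RFTFL on trees}

The proof of the main result is now complete. The remaining result of \cite{CP}
concerns deciding whether $C^*\le P$ for a given integer $P$, when $\alpha=1$ and
the graph is a tree. It is stated there with the proofs, by reductions from
subset sum and a variant of partition, deferred. For completeness we include a
proof, independent of Section~\ref{sec:approx}, for which we claim no novelty.

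\begin{theorem}
RFTFL on trees with unit opening costs is NP-complete, both (1) when all edge
lengths are $1$, and (2) when all demands are $1$.
\end{theorem}

\begin{proof}
Membership in NP is clear. We reduce from the NP-complete problem
\textsc{Partition} \cite{Karp}, scaled as follows: given positive rationals
$a_1,\dots,a_k$ with sum $2/5$, decide whether some subset has sum $1/5$. We may
assume that all $a_i\le1/5$, since otherwise the answer is no.

The tree consists of a \emph{core}, containing an edge $cz$, and $k$ paths called
\emph{legs}, attached at $c$. We also define numbers $Q$ and $\beta_i$.
\begin{enumerate}
\item[(1)] \emph{Unit lengths.} The core is the edge $cz$, with $\omega(c)=H$ and
$\omega(z)=H+2/5$, where $H=(18k+8)/5$. Leg $i$ is a path $m_i,p_i,q_i$, with
$m_i$ adjacent to $c$, and with demands $2a_i$, $2/5$, $2/5+a_i$ in this order.
Put $Q=H+2$ and $\beta_i=7/5+3a_i$.
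\item[(2)] \emph{Unit demands.} The core is the edge $cz$ together with $15k$
leaves at $c$ and $15k+1$ leaves at $z$. All its edges have length $2/5$. Leg $i$
is a path $m_i,q_i$, where $cm_i$ has length $1-a_i$ and $m_iq_i$ has length
$1+a_i$. Put $Q=18k+14/5$ and $\beta_i=2$.
\end{enumerate}
Let $P=Q+1/5+\sum_i\beta_i$. This equals $5k+5$ in case (1) and $20k+3$ in case
(2). By the cost of a part of the tree under a given failure we mean the opening
and shipping costs of its nodes. In case (2), a core leaf costs at least $2/5$,
and at least $4/5$ if its neighbor is not a surviving facility.

Suppose that $R$ omits $c$ or $z$. Then some single failure leaves neither of
them available. The core then costs at least $2H+2/5>P$ in case (1), and at least
$(30k+1)\cdot4/5>P$ in case (2). So we need only consider $R\supseteq\{c,z\}$,
for which the following holds in both cases.
\begin{itemize}
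\item The core costs at least $Q$ if $c$ fails, and at least $Q+2/5$ if $z$
fails. Equality holds when $c$ and $z$ are its only open nodes.
\item If $q_i$ is the only open node of leg $i$, the leg costs $\beta_i-a_i$ if
$z$ fails and $\beta_i+a_i$ if $c$ fails. Indeed, $c$ is a nearest facility to
$m_i$ in the first event, and $q_i$ is one in the second.
\item The \emph{neutral} choice, which is $\{p_i\}$ in case (1) and
$\{m_i,q_i\}$ in case (2), costs $\beta_i$ under both failures.
\item Every other choice (no node, $m_i$ alone, or at least two nodes) costs at
least $2\ge\beta_i$ under both failures.
\end{itemize}
Let $s$ be the sum of $a_i$ over the legs whose only open node is $q_i$. The
total cost is at least $P+s-1/5$ if $c$ fails, and at least $P-s+1/5$ if $z$
fails. Hence $C(R)\le P$ forces $s=1/5$.

Conversely, suppose that $\sum_{i\in I}a_i=1/5$. Open $c$, $z$, the nodes $q_i$
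for $i\in I$, and the neutral choice in every other leg. The total cost is
exactly $P$ if $c$ or $z$ fails. A failure inside a leg affects only that leg,
which can be served entirely from $c$ for at most $3$. The failure of $z$ adds
more than $3$ to the failure-free cost, so it is worse. Thus $C(R)=P$.
\end{proof}

\end{document}
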